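\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Converse for Multiterminal Source Coding\\ under Logarithmic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courtade and Weissman proved that the Berger-Tung inner bound is tight for two-encoder source coding under logarithmic loss, for every pair of finite-alphabet sources. We give a short proof of their theorem. Two uses of the chain rule place the message entropies of any code in a pentagon whose corners are Berger-Tung rate pairs, and timesharing among the corners does at least as well as the code. The cardinality bounds and the stronger converse for non-product reproductions are included.
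\end{abstract}

\section{Introduction}

In the multiterminal source coding problem, two encoders separately describe correlated sources $Y_1$ and $Y_2$ to a decoder, which must reproduce them within distortions $D_1$ and $D_2$. The standard achievable region is that of Berger and Tung \cite{Berger,Tung}. Settings in which it is known to be optimal include the following:
\begin{itemize}
\item Both sources are recovered losslessly (Slepian and Wolf \cite{SW}), or one of them is (Berger and Yeung \cite{BY}).
\item The sources are jointly Gaussian and distortion is quadratic (Wagner, Tavildar, and Viswanath \cite{WTV}).
\item The sources have finite alphabets and full joint support, the distortion measures are finite and vanish exactly on the diagonal, and $D_1,D_2$ are small enough (Chen, Sun, and Xu \cite{CSX}).
\item The sources have finite alphabets and distortion is logarithmic loss (Courtade and Weissman \cite[Theorem 6]{CW}).
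\end{itemize}

Our subject is the last result, whose converse is proved twice in \cite{CW}. The first proof solves the CEO problem, couples the given problem to a one-parameter family of CEO problems, and tunes the parameter by interpolation and compactness. The second \cite[Appendix E]{CW} is direct, and is the closest earlier argument to ours. It bounds the rates from below and ties the two distortions together with the Csisz\'ar sum identity. It then matches the resulting outer bound to the inner bound in four cases, each with its own timesharing coefficient and two distortion computations. We know of no later simplification of either proof.

\subsection{Our Contributions}

We prove the theorem of Courtade and Weissman at full strength, without the CEO problem, the tuning argument, the sum identity, or the four cases. The new step is to bound the entropies of the messages from \emph{above}, which is opposite to the usual direction in a source coding converse. This confines them to a pentagon shaped like a multiple access region. One inequality handles all five corners and both sources, and no timesharing coefficient needs to be computed. Beyond elementary facts about entropy and polytopes, we quote only the Berger-Tung achievability theorem, as \cite{CW} does.

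Two ingredients are borrowed. The first is to condition on the past of one source and the future of the other. This classical device (cf.\ \cite{CK}) is applied to the present problem in \cite[Appendix E]{CW}, and to a Gaussian extremal inequality in \cite{CJ}. The second is to switch off an encoder to obtain a better Berger-Tung point. The same five rate pairs that we use are treated this way in the proof of the CEO theorem \cite[Theorem 3]{CW}.

\subsection{Organization}

Section \ref{sec:def} fixes the model, Section \ref{sec:main} states and proves the theorem, and Section \ref{sec:conc} comments on the number of encoders. Appendix \ref{app:card} proves the cardinality bounds. Appendix \ref{app:ceo}, on which nothing else depends, recovers the $m$-encoder CEO converse of \cite{CW} by the same method.

\section{Problem Definition}\label{sec:def}

The pairs $(Y_{1,j},Y_{2,j})$, $j=1,\dots,n$, are independent copies of a pair $Y=(Y_1,Y_2)$ with pmf $p(y_1,y_2)$ on a finite set $\mathcal{Y}_1\times\mathcal{Y}_2$. We write $Y_k^j=(Y_{k,1},\dots,Y_{k,j})$ and $Y_{k,j}^n=(Y_{k,j},\dots,Y_{k,n})$. Given $U=(U_1,U_2)$ and $A\subseteq\{1,2\}$, we put $U_A=(U_i)_{i\in A}$, with $U_\emptyset$ constant.

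A reproduction of a symbol $y_k\in\mathcal{Y}_k$ is a pmf $\hat y_k$ on $\mathcal{Y}_k$, and it incurs the logarithmic loss
\[
d(y_k,\hat y_k)=\log\frac{1}{\hat y_k(y_k)}.
\]
A code of blocklength $n$ has encoders $g_k:\mathcal{Y}_k^n\to\{1,\dots,M_k\}$, $k=1,2$, and a decoder that maps $(g_1(Y_1^n),g_2(Y_2^n))$ to reproductions $\hat Y_{k,j}$ of all $2n$ source symbols.

\begin{definition}
The vector $(R_1,R_2,D_1,D_2)$ is strict-sense achievable if some code satisfies
\[
R_k\geq\frac1n\log M_k,\qquad D_k\geq\frac1n\sum_{j=1}^n\mathbb{E}\,d(Y_{k,j},\hat Y_{k,j}),\qquad k=1,2.
\]
The rate distortion region $\overline{\mathcal{RD}}^\star$ is the closure of the set of such vectors, and its members are called achievable.
\end{definition}

\section{Multiterminal Source Coding}\label{sec:main}

\subsection{Inner Bound}

Call a triple of finite-valued random variables $(U_1,U_2,Q)$ \emph{admissible} if its joint pmf with $Y$ factors as
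\[
p(y_1,y_2)\,p(q)\,p(u_1|y_1,q)\,p(u_2|y_2,q).
\]

\begin{definition}
Let $\mathcal{B}$ be the set of $(R_1,R_2,D_1,D_2)$ that satisfy
\begin{equation}\label{eq:BT}
\begin{aligned}
R_1&\geq I(Y_1;U_1|U_2,Q)\\
R_2&\geq I(Y_2;U_2|U_1,Q)\\
R_1+R_2&\geq I(Y_1,Y_2;U_1,U_2|Q)\\
D_1&\geq H(Y_1|U_1,U_2,Q)\\
D_2&\geq H(Y_2|U_1,U_2,Q)
\end{aligned}
\end{equation}
for some admissible triple. Let $\mathcal{RD}^i$ be the subset obtained by also requiring $|\mathcal{U}_1|\leq|\mathcal{Y}_1|$, $|\mathcal{U}_2|\leq|\mathcal{Y}_2|$, and $|\mathcal{Q}|\leq5$.
\end{definition}

The set $\mathcal{B}$ is convex: choosing between two triples with an independent coin, and appending the coin to $Q$, averages the right sides of \eqref{eq:BT}. Appendix \ref{app:card} shows that $\mathcal{B}=\mathcal{RD}^i$ and that this set is closed.

\begin{theorem}\label{thm:inner}
$\mathcal{RD}^i\subseteq\overline{\mathcal{RD}}^\star$.
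\end{theorem}

This is a consequence of the following classical result; see \cite[Theorem 12.1]{EGK}.

\begin{proposition}[Berger-Tung Inner Bound \cite{Berger,Tung}]\label{prop:BT}
For $k=1,2$, let $\mathcal{Z}_k$ be a finite reproduction alphabet and $\delta_k:\mathcal{Y}_k\times\mathcal{Z}_k\to[0,\infty)$ a distortion measure. Suppose an admissible triple satisfies the three rate constraints in \eqref{eq:BT}, and $D_k\geq\mathbb{E}\,\delta_k(Y_k,f_k(U,Q))$ for some $\mathcal{Z}_k$-valued functions $f_k$. Then $(R_1,R_2,D_1,D_2)$ is achievable under $\delta_1,\delta_2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
For $0<\epsilon<1$, let $f_k(u,q)$ be the pmf $(1-\epsilon)p(y_k|u,q)+\epsilon/|\mathcal{Y}_k|$. The range of $f_k$ is finite, the loss is finite on it, and the expected loss is at most $H(Y_k|U,Q)-\log(1-\epsilon)$. Apply Proposition \ref{prop:BT} and let $\epsilon\to0$.
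\end{proof}

\subsection{A Matching Outer Bound}

\begin{theorem}[Courtade and Weissman]\label{thm:main}
$\mathcal{RD}^i=\overline{\mathcal{RD}}^\star$.
\end{theorem}

We use two lemmas. The first says that a Berger-Tung scheme can be run below its nominal sum rate, and that each bit saved costs at most one bit of distortion in each source.

\begin{lemma}\label{lem:pentagon}
Let $(U_1,U_2,Q)$ be admissible, and let $r_1,r_2\geq0$ satisfy
\begin{equation}\label{eq:pentagon}
\sum_{i\in A}r_i\leq I(Y;U_A|Q)\quad\text{for all }A\subseteq\{1,2\}.
\end{equation}
Then $(r_1,r_2,\Delta_1,\Delta_2)\in\mathcal{B}$, where
\[
\Delta_k=H(Y_k)+I(Y;U|Y_k,Q)-r_1-r_2.
\]
\end{lemma}

\begin{proof}
Put $a=I(Y;U_1|Q)$, $b=I(Y;U_2|Q)$, and $c=I(Y;U|Q)$. By admissibility,
\[
c-b=I(Y_1;U_1|U_2,Q)\in[0,a],\qquad c-a=I(Y_2;U_2|U_1,Q)\in[0,b].
\]
The allowed pairs $(r_1,r_2)$ therefore form a pentagon, possibly degenerate. We list its corners and attach a set $A$ to each:
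\[
\begin{array}{c|ccccc}
(r_1,r_2)&(0,0)&(a,0)&(0,b)&(a,c-a)&(c-b,b)\\ \hline
A&\emptyset&\{1\}&\{2\}&\{1,2\}&\{1,2\}
\end{array}
\]
As $\Delta_k$ is affine in $(r_1,r_2)$ and $\mathcal{B}$ is convex, only the corners need checking. At a corner, replace $U_i$ by a constant for each $i\notin A$. The resulting triple satisfies the rate constraints in \eqref{eq:BT}, with $r_1+r_2=I(Y;U_A|Q)$. It satisfies the distortion constraints because
\begin{equation}\label{eq:corner}
H(Y_k|U_A,Q)=H(Y_k)+I(Y;U_A|Y_k,Q)-I(Y;U_A|Q)\leq\Delta_k
\end{equation}
for $k=1,2$.
\end{proof}

The second lemma extracts an admissible triple from a code.

\begin{lemma}\label{lem:letter}
Let $U_1=g_1(Y_1^n)$ and $U_2=g_2(Y_2^n)$. With $J$ uniform on $\{1,\dots,n\}$ and independent of the sources, set
\[
Y=(Y_{1,J},Y_{2,J}),\qquad Q_j=(Y_1^{j-1},Y_{2,j+1}^n),\qquad Q=(J,Q_J).
\]
Then $(U_1,U_2,Q)$ is admissible, and for $k=1,2$ and all $A\subseteq\{1,2\}$,
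\begin{align}
I(Y_k^n;U_A)&\leq nI(Y_k;U_A|Q),\label{eq:ineq}\\
H(U_A|Y_k^n)&=nI(Y;U_A|Y_k,Q).\label{eq:ident}
\end{align}
\end{lemma}

\begin{proof}
The pair $Y$ has pmf $p(y_1,y_2)$ and is independent of $Q$. Condition on a value of $Q$ with $J=j$. Then $Y_2^{j-1}$, $Y$, and $Y_{1,j+1}^n$ are independent, since they occupy disjoint times. Moreover, $U_1$ is a function of $(Y_1,Y_{1,j+1}^n)$ and $U_2$ is a function of $(Y_2,Y_2^{j-1})$. This proves admissibility.

The construction is unchanged if we exchange the sources and reverse time, so we may take $k=1$. As $Y_{1,j}$ is independent of $Q_j$,
\[
I(Y_1^n;U_A)=\sum_{j=1}^nI(Y_{1,j};U_A,Y_1^{j-1})\leq\sum_{j=1}^nI(Y_{1,j};U_A,Q_j)=nI(Y_1;U_A|Q),
\]
which is \eqref{eq:ineq}.

Removing the index $1$ from $A$ affects neither side of \eqref{eq:ident}, because $U_1$ is determined by $Y_1^n$ and is independent of $(Y_2,U_2)$ given $(Y_1,Q)$. Both sides vanish for $A=\emptyset$. For $A=\{2\}$,
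\begin{align}
H(U_2|Y_1^n)&=\sum_{j=1}^nI(Y_{2,j};U_2|Y_1^n,Y_{2,j+1}^n)\label{eq:chain}\\
&=\sum_{j=1}^nI(Y_{2,j};U_2|Y_{1,j},Q_j)=nI(Y;U_2|Y_1,Q),\label{eq:drop}
\end{align}
where
\begin{itemize}
\item \eqref{eq:chain} is the chain rule, run backward in time, for $I(Y_2^n;U_2|Y_1^n)=H(U_2|Y_1^n)$;
\item \eqref{eq:drop} drops $Y_{1,j+1}^n$ from the conditioning, using the Markov chain $Y_{1,j+1}^n\leftrightarrow Y_{2,j+1}^n\leftrightarrow(Y_1^j,Y_2^j,U_2)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:inner} and Appendix \ref{app:card}, it remains to show that every strict-sense achievable $(R_1,R_2,D_1,D_2)$ lies in $\mathcal{B}$. Take a code that achieves it, form the triple of Lemma \ref{lem:letter}, and put
\[
r_1=\tfrac1nH(U_1)\leq R_1,\qquad r_2=\tfrac1nH(U_2|U_1)\leq R_2.
\]
Adding \eqref{eq:ineq} and \eqref{eq:ident} gives the second inequality in
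\[
\sum_{i\in A}r_i\leq\tfrac1nH(U_A)\leq I(Y;U_A|Q).
\]
Thus Lemma \ref{lem:pentagon} applies, and $(r_1,r_2,\Delta_1,\Delta_2)\in\mathcal{B}$. By \eqref{eq:ident},
\[
n\Delta_k=H(Y_k^n)+H(U|Y_k^n)-H(U)=H(Y_k^n|U).
\]
Finally, $s_k(y_k^n|U)=\prod_j\hat Y_{k,j}(y_{k,j})$ is a pmf on $\mathcal{Y}_k^n$ determined by $U$. Nonnegativity of relative entropy gives
\begin{equation}\label{eq:gibbs}
H(Y_k^n|U)\leq\mathbb{E}\log\frac{1}{s_k(Y_k^n|U)}\leq nD_k.
\end{equation}
Hence $r_k\leq R_k$ and $\Delta_k\leq D_k$ for $k=1,2$, so $(R_1,R_2,D_1,D_2)\in\mathcal{B}$.
\end{proof}

\begin{remark}
The triple of Lemma \ref{lem:letter} need not itself satisfy \eqref{eq:BT} at the rates of the code. Let $Y_1=Y_2$ be a fair bit, let $U_1$ be the parity of $Y_1^n$, and let $U_2$ be constant. Then $r_1=1/n$, but $I(Y;U_1|Q)=1$ bit because $Q$ reveals the other $n-1$ symbols. Lemma \ref{lem:pentagon} uses this triple a fraction $1/n$ of the time and sends nothing otherwise.
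\end{remark}

\subsection{A stronger converse}

Suppose the decoder may output an arbitrary pmf $s_k(\cdot|U)$ on $\mathcal{Y}_k^n$, with loss $-\frac1n\log s_k(Y_k^n|U)$. The decoder entered our converse only through \eqref{eq:gibbs}, which does not require $s_k$ to be a product. The rate distortion region is therefore still $\mathcal{RD}^i$. This is the strengthened converse of \cite[Appendix E]{CW}.

\section{Concluding Remarks}\label{sec:conc}

The restriction to two encoders enters through Lemma \ref{lem:letter}. Each reproduced source is assigned one side of time $j$, and there are only two sides. Lemma \ref{lem:pentagon} has no such limitation, and the pentagon becomes a polymatroid when encoders are added. Appendix \ref{app:ceo} uses this for the CEO problem, in which only one source is reproduced.

\appendix

\section{Cardinality Bounds on Auxiliary Random Variables}\label{app:card}

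The bounds $|\mathcal{U}_k|\leq|\mathcal{Y}_k|$ are due to Jana \cite{Jana} and are quoted in \cite{CW}. For completeness we prove them by the usual support-reduction method. We need one fact about basic solutions of linear systems:
\begin{itemize}
\item[$(*)$] A bounded set $\{w\in\mathbb{R}^N:w\geq0,\ Mw=z\}$ defined by $\ell$ equations is the convex hull of finitely many of its points, each with at most $\ell$ nonzero coordinates.
\end{itemize}

\begin{lemma}
$\mathcal{B}=\mathcal{RD}^i$, and this set is closed.
\end{lemma}

\begin{proof}
Let $v\in\mathbb{R}^5$ list the right sides of \eqref{eq:BT} for an admissible triple. It is an average over $q$ of the corresponding vectors for pairs of channels $p(u_1|y_1)$, $p(u_2|y_2)$ without timesharing. Fix one such pair and discard symbols of probability zero. Consider the pmfs
\[
w(u_1)\,p(y_1|u_1)\,p(y_2|y_1)\,p(u_2|y_2),
\]
where $w\geq0$ satisfies $\sum_{u_1}w(u_1)p(y_1|u_1)=p(y_1)$ for all $y_1$. Each has the same source and the same second channel, and $w(u_1)=p(u_1)$ gives the original pair.

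Neither the law of $(Y,U_2)$ nor its conditional law given $U_1=u_1$ depends on $w$. Hence the five coordinates
\[
\begin{gathered}
H(Y_1|U_2)-H(Y_1|U),\qquad I(Y_2;U_2|U_1),\qquad H(Y)-H(Y|U),\\
H(Y_1|U),\qquad H(Y_2|U)
\end{gathered}
\]
are affine in $w$. By $(*)$, the vector of our pair is an average of vectors of pairs with $|\mathcal{U}_1|\leq|\mathcal{Y}_1|$. Repeat the step for the second channel of each new pair, which leaves its first channel intact.

We now have a finite average $v=\sum_t\pi_tv_t$, where each $v_t$ comes from a pair obeying both alphabet bounds. Fixing $\sum_t\pi_t=1$ and the first four coordinates of $\sum_t\pi_tv_t$ imposes five equations on $\pi\geq0$. By $(*)$, some solution with at most five nonzero weights makes the fifth coordinate no larger. Taking it as the pmf of $Q$ proves $\mathcal{B}\subseteq\mathcal{RD}^i$, and the reverse inclusion holds by definition.

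Lastly, $\mathcal{RD}^i$ is closed because the right sides of \eqref{eq:BT} are continuous on the compact set of admissible pmfs with the prescribed alphabets.
\end{proof}

\section{Extension to the CEO Problem with $m$ Encoders}\label{app:ceo}

Now let $(X,Y_1,\dots,Y_m)\sim p(x)\prod_ip(y_i|x)$ be a memoryless source on finite alphabets. Encoder $i$ sends $U_i=g_i(Y_i^n)$ at rate $R_i$, and the decoder reproduces $X^n$ with expected logarithmic loss at most $D$ per symbol. Write $Y=(Y_1,\dots,Y_m)$, $U=(U_1,\dots,U_m)$, and $r(A)=\sum_{i\in A}r_i$. The following is the converse proved in \cite[Appendix B]{CW}.

\begin{theorem}[Courtade and Weissman]
For every such code there is a pmf $p(t)p(x)\prod_ip(y_i|x)p(v_i|y_i,t)$ on finite alphabets with $D\geq H(X|V_1,\dots,V_m,T)$ and
\[
\sum_{i\in S}R_i\geq I(Y_S;V_S|V_{S^c},T)\quad\text{for all }S\subseteq\{1,\dots,m\}.
\]
\end{theorem}

\begin{proof}
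The set $\mathcal{C}$ of vectors $(R_1,\dots,R_m,D)$ that admit such a pmf is convex, by timesharing. Identify $(X,Y)$ with the source symbols at a uniform time $J$, and put
\[
Q=(J,X^{J-1},Y_{1,J+1}^n,\dots,Y_{m,J+1}^n).
\]
Given $Q$, the strings $Y_i^{J-1}$ are independent of one another and of $(X,Y)$. Hence $(U,Q)$ has the factorization required of $(V,T)$.

Let $\rho(A)=I(X,Y;U_A|Q)$. Apply Lemma \ref{lem:letter} to the two sources $X$ and $Y$, with a constant first message and second message $U_A$. It gives
\[
H(U_A)\leq n\rho(A),\qquad H(U_A|X^n)=nI(Y;U_A|X,Q).
\]
So the point $r^*$ with $r_i^*=\frac1nH(U_i|U_1,\dots,U_{i-1})\leq R_i$ lies in the polytope
\[
P=\{r\geq0:\ r(A)\leq\rho(A)\text{ for all }A\}.
\]

Let $r$ be a vertex of $P$. The function $\rho(A)=H(U_A|Q)-\sum_{i\in A}H(U_i|Y_i,Q)$ is submodular, so the sets with $r(A)=\rho(A)$ are closed under union, as is standard for polymatroids \cite{Edmonds}. Let $A$ be the largest such set. Then $r_i=0$ for $i\notin A$, since otherwise $r_i$ could be moved in both directions within $P$. For $S\subseteq A$,
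\[
r(S)=\rho(A)-r(A\setminus S)\geq\rho(A)-\rho(A\setminus S)=I(Y_S;U_S|U_{A\setminus S},Q).
\]
Replace $U_i$ by a constant for $i\notin A$. The computation in \eqref{eq:corner} then shows that $(r,\Delta(r))\in\mathcal{C}$, where
\[
\Delta(r)=H(X)+I(Y;U|X,Q)-\sum_{i=1}^mr_i.
\]
By convexity this holds for every $r\in P$. At $r^*$ we have $\Delta(r^*)=\frac1nH(X^n|U)$, which is at most $D$ as in \eqref{eq:gibbs}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berger}
T.~Berger, ``Multiterminal source coding,'' in \emph{The Information Theory Approach to Communications} (G.~Longo, ed.), Springer-Verlag, 1977.

\bibitem{Tung}
S.-Y.~Tung, \emph{Multiterminal Source Coding}. PhD thesis, Cornell University, 1978.

\bibitem{SW}
D.~Slepian and J.~K.~Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{BY}
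T.~Berger and R.~W.~Yeung, ``Multiterminal source encoding with one distortion criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~2, pp.~228--236, 1989.

\bibitem{WTV}
A.~B.~Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~5, pp.~1938--1961, 2008.

\bibitem{CSX}
J.~Chen, H.~Sun, and Y.~Xu, ``Rate region of two-terminal source coding at low distortions,'' arXiv:2612.09050, 2026.

\bibitem{CW}
T.~A.~Courtade and T.~Weissman, ``Multiterminal source coding under logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp.~740--761, 2014. Theorem and appendix numbers refer to arXiv:1110.3069.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{CJ}
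T.~A.~Courtade and J.~Jiao, ``An extremal inequality for long Markov chains,'' arXiv:1404.6984, 2014.

\bibitem{EGK}
A.~El~Gamal and Y.-H.~Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{Jana}
S.~Jana, ``Alphabet sizes of auxiliary random variables in canonical inner bounds,'' in \emph{Proc. 43rd Conference on Information Sciences and Systems}, 2009.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, pp.~69--87, Gordon and Breach, 1970.

\end{thebibliography}

\end{document}
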